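\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\AA}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bw}{\mathbf w}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\low}{\operatorname{low}}

\begin{document}

\title[Hochschild homology in large degrees]{Hochschild homology of singular affine varieties in large degrees}
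\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a commutative algebra $A$ essentially of finite type over a field of characteristic $0$, we prove that the support of $\HH_n(A)$ equals the singular locus of $A$ for every sufficiently large $n$. Hence $A$ is smooth as soon as $\HH_n(A)=0$ for infinitely many $n$. In large degrees this removes the parity assumption from the smoothness criterion of Avramov and Vigu\'e-Poirrier. We deduce that a singular $A$ has $NK_n(A)\ne 0$ for all large $n$, and also $\HH^n(A)\neq 0$ if it is Gorenstein.
\end{abstract}

\keywords{Hochschild homology; Smoothness criteria; Weyl algebra; Bass' $NK$-groups}

\subjclass[2020]{13D03, 14B05, 14F10, 16S32, 19D35}

\maketitle

\section{Introduction}

By the theorem of Hochschild, Kostant and Rosenberg \cite{hkr}, the Hochschild homology of a smooth commutative algebra is its algebra of differential forms, and so it vanishes in large degrees. Rodicio \cite{rod1} conjectured that this vanishing characterizes smooth algebras. The conjecture was proved by Avramov and Vigu\'e-Poirrier \cite{avp} and, in characteristic $0$, by the Buenos Aires Cyclic Homology Group \cite{bach}. The criterion of \cite{avp} says that an algebra $A$ of finite type over a field is smooth if $\HH_n(A)$ vanishes for one even and one odd positive integer $n$. It was later extended to more general base rings (see \cite{rod2}, \cite{ai1}). Avramov and Iyengar \cite{ai2} found a counterpart for Hochschild cohomology, which again involves degrees of both parities.

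The reason for the two parities is that the non-zero classes produced at a singular point lie in the degrees $e,e+2,e+4,\dots$, where $e$ is the minimal number of generators of the module of differentials. Over a general base ring nothing more is true. For example, the ring of integers of a number field has no Hochschild homology over $\ZZ$ in positive even degrees (see Larsen and Lindenstrauss \cite{ll}). This leads to the question whether the same can happen over a field. Can the Hochschild homology of a singular algebra vanish in all large degrees of one parity, or at least in infinitely many degrees? For positively graded algebras in characteristic $0$ this is excluded by the Euler derivation, through an argument that goes back to Goodwillie \cite{goo}. To our knowledge the general case has been open.

In this paper we answer the question in characteristic $0$. We show that for every algebra $A$ essentially of finite type, the support of $\HH_n(A)$ is the whole singular locus for all sufficiently large $n$. No grading is needed, and $A$ need not be reduced or Cohen--Macaulay. The bound on $n$ depends on $A$. We do not decide the stronger question whether vanishing in one arbitrary degree implies smoothness, and we do not treat positive characteristic.

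The proof uses the de Rham algebra of a resolution of $A$. If $A$ has $r$ equations, this algebra contains a polynomial ring in $r$ variables, and its two differentials act on that ring by differential operators. We replace the polynomial ring by the Weyl algebra, which allows us to treat all Hodge weights at once. The volume form of the ambient space satisfies a Picard--Fuchs equation with respect to the equations of $A$, as in Brieskorn's theory of the Gauss--Manin connection of a hypersurface \cite{bri}. From this equation we extract a homology class that is not torsion over the Weyl algebra. Its values on polynomials give the missing Hochschild classes.

The result has a consequence in $K$-theory. Corti\~nas, Haesemeyer and Weibel \cite{chw} proved Vorst's conjecture that a $K_{\dim A+1}$-regular algebra $A$ as above is regular. Together with \cite{chww}, this shows that two consecutive groups $NK_n(A)$ of a singular algebra cannot both vanish in large degrees. The vanishing of a single group $NK_n$ does not in general imply $K_n$-regularity (see \cite{chww2}). We show that in large degrees none of these groups vanishes.

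Section 2 collects the facts on Hochschild homology and on Weyl algebras that we need. In Section 3 we introduce the de Rham algebra of a resolution and recover the classes of Avramov and Vigu\'e-Poirrier (Proposition \ref{prop first}). Section 4 contains the construction of the classes of the other parity, with a lower bound for their number (Theorem \ref{th local}). In Section 5 we prove the main result, Theorem \ref{th main}, and apply it to Hochschild cohomology and to $K$-theory (Corollaries \ref{cor gor} and \ref{cor nk}).

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $0$ and $A$ is a commutative $k$-algebra essentially of finite type. We call $A$ \emph{smooth} if it is regular, and \emph{singular} otherwise. The singular locus is a closed subset of $\spec(A)$.

Let $\mathbb H(A):=A\otimes^{\mathbf L}_{A\otimes_kA}A$. The Hochschild homology and cohomology of $A$ over $k$ are
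$$\HH_n(A)=H_n(\mathbb H(A)),\qquad \HH^n(A)=\Ext^n_A(\mathbb H(A),A).$$
They are finitely generated $A$-modules, and their formation commutes with localization. If $A$ is smooth, then $\HH_n(A)\cong\Omega^n_{A|k}$. In general there is the Hodge decomposition $\HH_n(A)=\bigoplus_{w\le n}\HH_n^{(w)}(A)$. Its summands are described by the derived exterior powers of the cotangent complex $\LL_{A|k}$.

\begin{proposition}\label{prop hodge}
We have $\HH_n^{(w)}(A)\cong H_{n-w}(\wedge^w\LL_{A|k})$.
\end{proposition}
\begin{proof}
See \cite[Sections 3.5 and 4.5]{lod}.
\end{proof}

Let $F=k(t_1,\dots,t_s)$ be a field of rational functions, $s\ge0$, and write $F[T]=F[T_1,\dots,T_r]$ with $r\geq 1$. We consider the rings of differential operators
$$W:=F[T]\langle \partial_{T_1},\dots,\partial_{T_r}\rangle\ \subset\ \cD:=W\langle\partial_{t_1},\dots,\partial_{t_s}\rangle .$$
Both act faithfully on $F[T]$. Both are left and right Noetherian domains, so they have division rings of fractions (see \cite[Chapters 1 and 2]{mr}). The monomials $\partial_t^\beta$ form a basis of $\cD$ as a left $W$-module. We grade both rings by giving $T_\alpha$ the weight $1$, $\partial_{T_\alpha}$ the weight $-1$, and $F$ and $\partial_{t_i}$ the weight $0$. The Euler operator is $\theta:=\sum_\alpha T_\alpha\partial_{T_\alpha}$.

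\begin{definition}
An element $z$ of a right module over a Noetherian domain is \emph{torsion} if $za=0$ for some $a\ne0$.
\end{definition}

By the Ore condition, the torsion elements form a submodule. A homogeneous torsion element of a graded module is killed by a non-zero homogeneous element of the ring.

\begin{lemma}\label{lem functional}
Let $M$ be a finitely generated right $W$-module and suppose that $z\in M$ is not torsion. Then there is a $W$-linear map $\lambda:M\to W$ with $\lambda(z)\ne0$.
\end{lemma}
\begin{proof}
Let $Q$ be the division ring of fractions of $W$. Since $z\otimes1\ne0$ in $M\otimes_WQ$, there is a right $W$-linear map $\mu:M\to Q$ with $\mu(z)\ne0$. Choose $0\neq b\in W$ such that $b\mu(m)\in W$ for all $m$ in a finite set of generators, and put $\lambda:=b\mu$.
\end{proof}

\begin{lemma}\label{lem rank}
Let $0\ne a\in W$. As $i\to\infty$, the $F$-linear map $a:F[T]_i\to F[T]$ has rank $(1+o(1))\,i^{r-1}/(r-1)!$.
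\end{lemma}
\begin{proof}
There are polynomials $p_\gamma\in F[X_1,\dots,X_r]$, indexed by finitely many $\gamma\in\ZZ^r$ and not all zero, such that $a(T^\beta)=\sum_\gamma p_\gamma(\beta)T^{\beta+\gamma}$ for all $\beta$. Let $\gamma$ be lexicographically maximal with $p_\gamma\ne0$. The monomials $T^\beta$ with $p_\gamma(\beta)\ne0$ have images with distinct leading monomials, so these images are linearly independent.

Only finitely many of the polynomials $X_1+\dots+X_r-i$ divide $p_\gamma$. For every other $i$, the restriction of $p_\gamma$ to the hyperplane $|\beta|=i$ is a non-zero polynomial of bounded degree in $r-1$ variables. It therefore vanishes at only $O(i^{r-2})$ of the $\binom{i+r-1}{r-1}$ exponents of degree $i$ if $r\ge2$, and at none if $r=1$.
\end{proof}

We also need the existence of Picard--Fuchs equations, in the following form.

\begin{proposition}\label{prop pf}
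Let $B$ be a smooth domain of finite type and of dimension $e$ over $k$, and let $\varphi_1,\dots,\varphi_m\in B$ with $m\ge1$. Regard $B$ as an algebra over $k[X]=k[X_1,\dots,X_m]$ by $X_i\mapsto\varphi_i$, and let $\cD_0$ be the Weyl algebra of $k[X]$. Then every element of the cokernel of the map of right $\cD_0$-modules
\begin{gather*}
\Omega^{e-1}_{B|k}\otimes_{k[X]}\cD_0\to\Omega^e_{B|k}\otimes_{k[X]}\cD_0,\\
\eta\otimes D\mapsto d\eta\otimes D+\sum_i d\varphi_i\wedge\eta\otimes\partial_{X_i}D,
\end{gather*}
is torsion.
\end{proposition}
\begin{proof}
The morphism $\varphi:\spec(B)\to\AA^m$ is affine. The displayed map is the last differential of the de Rham complex that computes the direct image under $\varphi$ of the right $D$-module $\Omega^e_{B|k}$ (see \cite[Section 1.5]{htt}). By Bernstein's theorem, direct images of holonomic modules have holonomic cohomology \cite[Theorem 3.2.3]{htt}. So the cokernel is holonomic. Since $m\ge1$, the free module $\cD_0$ is not holonomic, and hence it does not embed into the cokernel.
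\end{proof}

\section{The de Rham algebra of a resolution}\label{sec derham}

In this section $A$ is local and singular. We write
$$A=P/I,\qquad 0\ne I\subset\fn^2,$$
where $(P,\fn)$ is a regular local ring essentially of finite type over $k$. Such a presentation is obtained from a localized polynomial ring by successively dividing out equations that do not lie in the square of the maximal ideal. Let $f_1,\dots,f_r$ be a minimal system of generators of $I$.

Choose $t_1,\dots,t_s\in P$ that lift a transcendence basis of $P/\fn$ over $k$. Then $F=k(t_1,\dots,t_s)$ is contained in $P$, and $P/\fn$ is finite over $F$. Let $x_1,\dots,x_{e-s}$ be a regular system of parameters of $P$. Since the characteristic is $0$, the $e$ forms $dt_i$, $dx_i$ are a basis of $\Omega^1_{P|k}$. We denote their product by $\omega\in\Omega^e_{P|k}$.

By killing cycles we construct a resolution
$$R=P[Y_1,Y_2,\dots]\to A.$$
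It is a free graded-commutative $P$-algebra with differential $\delta$, and $Y_i$ is a finite set of variables of degree $i$ (see \cite[Section 2.1]{avr}). We take $Y_1=\{y_1,\dots,y_r\}$ with $\delta y_\alpha=f_\alpha$. For $v\in Y_2$ we have
\begin{equation}\label{eq syz}
\delta v=\sum_\alpha a_{v\alpha}y_\alpha\quad\text{with }a_{v\alpha}\in\fn,
\end{equation}
because $\sum_\alpha a_{v\alpha}f_\alpha=0$ and the $f_\alpha$ are minimal generators.

\begin{definition}
The \emph{de Rham algebra} $\Omega$ of $R$ is the free graded-commutative $R$-algebra on the $dt_i$ and $dx_i$ in degree $1$ and on the $dv$, $v\in Y_i$, in degree $i+1$. These generators have \emph{weight} $1$, and $R$ has weight $0$. The part of weight $w$ is denoted by $\Omega^w$.
\end{definition}

On $\Omega$ we have the de Rham differential $d$ over $k$, of degree $1$ and weight $1$, and the extension of $\delta$, of degree $-1$ and weight $0$. They are derivations, $\delta$ is $P$-linear, and
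$$d^2=\delta^2=d\delta+\delta d=0.$$
Each $\Omega^w$ is a semifree dg $R$-module. It is therefore quasi-isomorphic to $A\otimes_R\Omega^w$, which represents $(\wedge^w\LL_{A|k})[w]$. Proposition \ref{prop hodge} gives
\begin{equation}\label{eq model}
\HH_n^{(w)}(A)\cong H_n(\Omega^w,\delta).
\end{equation}

\begin{definition}
The \emph{index} of an element of $\Omega$ of degree $n$ and weight $w$ is $n-2w+e$.
\end{definition}

Both $d$ and $\delta$ lower the index by $1$. The elements
$$T_\alpha:=dy_\alpha$$
have degree $2$ and weight $1$, so multiplication by them preserves the index. They satisfy $dT_\alpha=0$ and $\delta T_\alpha=-df_\alpha$. Let $E\subset\Omega$ be the $P$-span of the monomials that contain no $T_\alpha$, and let $E_c$ be its part of index $c$. The part of $\Omega$ of index $c$ is then
$$\Omega_{[c]}=E_c\otimes_FF[T].$$

The index of a monomial is the number of forms $dt_i$, $dx_i$ that it does not contain, plus $i$ for each factor $v\in Y_i$, plus $i-1$ for each factor $dv$ with $v\in Y_i$. Hence $E_c=0$ for $c<0$, every $E_c$ is a finitely generated free $P$-module, and
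$$E_0=P\omega,\qquad E_1=\Omega^{e-1}_{P|k}\ \oplus\ \bigoplus_\alpha Py_\alpha\omega\ \oplus\ \bigoplus_{v\in Y_2}P\,dv\,\omega .$$

Let $\eta\in\Omega^{e-1}_{P|k}$, $g\in P$, $v\in Y_2$ and $u\in F[T]$. Since $\omega$ annihilates $\Omega^1_{P|k}$, we have
\begin{equation}\label{eq delta}
\begin{aligned}
\delta(\eta u)&=-\sum_\alpha df_\alpha\wedge\eta\;\partial_{T_\alpha}u,\\
\delta(gy_\alpha\omega u)&=gf_\alpha\omega u,\\
\delta(g\,dv\,\omega u)&=-\sum_\alpha ga_{v\alpha}\omega T_\alpha u,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq d}
d(\eta u)=d\eta\;u+\sum_i dt_i\wedge\eta\;\partial_{t_i}u,\qquad
d(gy_\alpha\omega u)=g\omega T_\alpha u.
\end{equation}

The following classes are, in our notation, those behind the criterion of \cite{avp}.

\begin{proposition}\label{prop first}
We have $\delta\Omega_{[1]}\subset\fn\,\Omega_{[0]}$. Consequently, for all $j\ge0$,
$$\dim_F\HH^{(e+j)}_{e+2j}(A)\ge\binom{j+r-1}{r-1}.$$
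\end{proposition}
\begin{proof}
Since $f_\alpha\in\fn^2$, we have $df_\alpha\in\fn\,\Omega^1_{P|k}$. The inclusion now follows from \eqref{eq syz} and \eqref{eq delta}. The elements $\omega T^\beta$ with $|\beta|=j$ are cycles, and they are linearly independent over $F$ modulo $\fn\,\Omega_{[0]}$. We conclude by \eqref{eq model}.
\end{proof}

The classes of the other parity will be found in index $1$. In the presence of an Euler derivation they can be written down directly.

\begin{example}\label{ex euler}
Let $A$ be the local ring at the vertex of a singular positively graded algebra with degree zero part $k$. We take the $x_i$ and $f_\alpha$ homogeneous. A positive multiple $\xi$ of the Euler derivation satisfies $\xi(f_1)=f_1$ and $d(\iota_\xi\omega)=\kappa\omega$, with $\kappa$ a positive rational number. By \eqref{eq delta} and \eqref{eq d}, the element
$$z_j:=(\iota_\xi\omega)\,T_1^{j+1}+(j+1)\,y_1\omega T_1^j$$
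satisfies $\delta z_j=0$ and $dz_j=(\kappa+j+1)\,\omega T_1^{j+1}$. As $dz_j$ is not a $\delta$-boundary, neither is $z_j$. Thus $\HH_{e+2j+1}(A)\ne0$ for all $j\ge0$.
\end{example}

For a general singularity there is no such derivation, and the next section provides a substitute.

\section{Hochschild homology of isolated singularities}

We keep the notation of Section \ref{sec derham}. We assume in addition that $A_\fq$ is regular for every non-maximal prime $\fq$ of $A$. Artinian rings are allowed.

\subsection{A complex of differential operators}

\begin{definition}
Let $\Gamma$ be one of the rings $W$, $\cD$. We put
$$C_c(\Gamma):=E_c\otimes_F\Gamma,\qquad C(\Gamma):=\bigoplus_cC_c(\Gamma).$$
These are free right $\Gamma$-modules, graded by the sum of the weights on $E$ and on $\Gamma$. We identify $\varepsilon\otimes D$ with the map
$$F[T]\to\Omega,\qquad u\mapsto\varepsilon\cdot D(u).$$
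\end{definition}

This identification embeds $C(\Gamma)$ into $\operatorname{Hom}_k(F[T],\Omega)$, because $\Omega=E\otimes_FF[T]$ and $\Gamma$ acts faithfully on $F[T]$. An element of weight $l$ maps $F[T]_i$ to $\Omega^{l+i}$.

\begin{lemma}\label{lem stable}
Composition with a $k$-linear derivation of $\Omega$ preserves $C(\cD)$, and composition with an $F$-linear derivation preserves $C(W)$. Multiplication by an element of $\Omega$ preserves both. The same holds after localization at a prime of $P$.
\end{lemma}
\begin{proof}
The statement on multiplication follows from $\Omega=E\otimes_FF[T]$ and $F[T]\subset W$. For a derivation $\Delta$ we have
$$\Delta(\varepsilon\cdot Du)=\Delta(\varepsilon)\,Du\pm\varepsilon\Big(\sum_\alpha\Delta(T_\alpha)\,\partial_{T_\alpha}Du+\sum_i\Delta(t_i)\,\partial_{t_i}Du\Big),$$
and the last sum vanishes if $\Delta$ is $F$-linear. The argument is unchanged if $P$ is replaced by a localization.
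\end{proof}

Thus $d$ and $\delta$ act on $C(\cD)$ as anticommuting right $\cD$-linear differentials. They map $C_c$ to $C_{c-1}$ and have weights $1$ and $0$, respectively. In particular
$$\nabla:=d-\delta$$
satisfies $\nabla^2=0$. The differential $\delta$ preserves $C(W)$. As complexes with differential $\delta$ we have
\begin{equation}\label{eq compare}
C(\cD)=\bigoplus_\beta C(W)\,\partial_t^\beta,\qquad C(W)\otimes_WF[T]\cong\Omega,
\end{equation}
where the second isomorphism is given by evaluation.

\subsection{A homology class that is not torsion}

\begin{lemma}\label{lem pf}
There exist $\gamma\in C_1(\cD)$ and $0\ne D\in\cD$ such that $\nabla\gamma=\omega\otimes D$.
\end{lemma}
\begin{proof}
Write $P$ as a localization of a smooth domain $B\subset P$ of finite type over $k$. We may assume that $B$ contains all $t_i$, $x_i$, $f_\alpha$, and that the $dt_i$, $dx_i$ form a basis of $\Omega^1_{B|k}$. We apply Proposition \ref{prop pf} with
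$$X=(t_1,\dots,t_s,T_1,\dots,T_r),\qquad \varphi=(t_1,\dots,t_s,f_1,\dots,f_r).$$
Then $\cD_0\subset\cD$. Let $M$ be the cokernel in that proposition.

For $g\in B$, $\eta\in\Omega^{e-1}_{B|k}$ and $D\in\cD_0$, the formulas \eqref{eq delta} and \eqref{eq d} give
\begin{align*}
\nabla(gy_\alpha\omega\otimes D)&=g\omega\otimes T_\alpha D-gf_\alpha\omega\otimes D,\\
\nabla(\eta\otimes D)&=d\eta\otimes D+\sum_idt_i\wedge\eta\otimes\partial_{t_i}D+\sum_\alpha df_\alpha\wedge\eta\otimes\partial_{T_\alpha}D.
\end{align*}
By the first formula, $g\omega\otimes D\mapsto g\omega\otimes D$ is a well-defined right $\cD_0$-linear map
$$\Omega^e_{B|k}\otimes_{k[X]}\cD_0\to C_0(\cD)/\nabla C_1(\cD).$$
By the second formula it factors through $M$. The class of $\omega\otimes1$ in $M$ is torsion, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop nontorsion}
There is a homogeneous $\delta$-cycle in $C_1(W)$ whose class in the right $W$-module $H_1(C(W),\delta)$ is not torsion.
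\end{proposition}
\begin{proof}
We first find such a cycle in $C(\cD)$. For a non-zero $\zeta\in C(\cD)$, let $\low(\zeta)$ be the lowest weight that occurs in $\zeta$. Since $\nabla$ does not lower weights, every pair $(\gamma,D)$ as in Lemma \ref{lem pf} satisfies
$$\low(\omega\otimes D)-\low(\gamma)\ge0.$$
We choose a pair for which this difference is minimal. Let $z$ and $D'$ be the components of lowest weight of $\gamma$ and $D$.

If the difference were $0$, we would have $-\delta z=\omega\otimes D'$. Evaluating at a polynomial $u$ with $D'u\ne0$ would give $\omega\cdot D'u\in\delta\Omega_{[1]}$, contrary to Proposition \ref{prop first}. So the difference is positive, and therefore $\delta z=0$.

Suppose that the class of $z$ in $H_1(C(\cD),\delta)$ is torsion. Then $za=\delta b$ for some homogeneous $0\ne a\in\cD$ and some $b\in C_2(\cD)$ of the same weight as $za$. Let $l$ be the weight of $a$, and put
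$$\gamma':=\gamma a+\nabla b=(\gamma-z)a+db.$$
Then $\nabla\gamma'=\omega\otimes Da$. Since $\cD$ is a domain, we have $Da\neq0$ and
$$\low(\omega\otimes Da)=\low(\omega\otimes D)+l,\qquad \low(\gamma')>\low(\gamma)+l.$$
This contradicts the minimality. Hence the class of $z$ is not torsion over $\cD$.

Now write $z=\sum_\beta z_\beta\partial_t^\beta$ according to \eqref{eq compare}. The $z_\beta$ are homogeneous $\delta$-cycles in $C_1(W)$. If all their classes were torsion over $W$, then their images in $H_1(C(\cD),\delta)$ would be torsion over $\cD$. The class of $z$ would then be torsion too, because the torsion elements form a submodule. So one of the $z_\beta$ has the required property.
\end{proof}

The next lemma is the only place where we use that the singularity is isolated. Put $p(X):=X(X-1)\cdots(X-e)$.

\begin{lemma}\label{lem support}
Let $z\in C_1(W)$ be a $\delta$-cycle of weight $l$. Then the class of $z\cdot p(\theta+l)$ in $H_1(C(W),\delta)$ is killed by a power of $\fn$.
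\end{lemma}
\begin{proof}
It suffices to show that this class vanishes after localization at each prime $\fq\ne\fn$ of $P$. If $I\not\subset\fq$, this follows from $f_\alpha z=\delta(y_\alpha z)$.

Let $I\subset\fq$. Then $A_\fq$ is smooth, so the only homology of $\Omega^1_\fq$ is the free module $\Omega^1_{A_\fq|k}$. Lift a basis of this module to $\eta_1,\dots,\eta_m\in\Omega^1_{P_\fq|k}$. These elements are part of a basis of $\Omega^1_{P_\fq|k}$, and in particular $m\le e$. The inclusion of the dg submodule $U:=\bigoplus_iR_\fq\eta_i$ into $\Omega^1_\fq$ is a quasi-isomorphism. The quotient is semifree and acyclic, hence contractible, and the inclusion splits as a map of dg modules. We obtain a projection $\pi$ of $\Omega^1_\fq$ onto $U$ that commutes with $\delta$, and an $R_\fq$-linear map $h$ of degree $1$ with
$$1-\pi=\delta h+h\delta.$$

Extend $1$, $\pi$ and $h$ to derivations $\bw$, $\tilde\pi$ and $\tilde h$ of $\Omega_\fq$ that vanish on $R_\fq$. Then
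$$\bw-\tilde\pi=\delta\tilde h+\tilde h\delta,$$
since both sides are derivations that agree on $R_\fq$ and on $\Omega^1_\fq$. The operator $\bw$ is multiplication by the weight. The operator $\tilde\pi$ counts the factors $\eta_i$ with respect to the decomposition $\Omega^1_\fq=U\oplus\ker\pi$. As the $\eta_i$ are odd, we have $p(\tilde\pi)=0$.

The operators $\bw$, $\tilde\pi$ and $\delta$ commute with each other. Writing $p(X)-p(X')=(X-X')\,q(X,X')$ and using $\delta z=0$, we get
$$p(\bw)\circ z=(\bw-\tilde\pi)\,q(\bw,\tilde\pi)\circ z=\delta\big(\tilde h\,q(\bw,\tilde\pi)\circ z\big).$$
By Lemma \ref{lem stable}, the element in the last bracket lies in $C_2(W)_\fq$. Finally, $z$ has weight $l$, so $\bw\circ z=z\cdot(\theta+l)$ and $p(\bw)\circ z=z\cdot p(\theta+l)$.
\end{proof}

\subsection{Evaluation on polynomials}

We now pass from $C(W)$ back to $\Omega$.

\begin{theorem}\label{th local}
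Let $A$ be a singular local algebra whose localizations at non-maximal primes are regular. With $e$, $r$ and $F$ as in Section \ref{sec derham}, we have
$$\dim_F\HH^{(e+j)}_{e+2j+1}(A)\ge(1+o(1))\,\frac{j^{r-1}}{(r-1)!}\qquad\text{as }j\to\infty.$$
In particular, $\HH_n(A)\ne0$ for all sufficiently large $n$.
\end{theorem}
\begin{proof}
Take a cycle as in Proposition \ref{prop nontorsion} and multiply it by the non-zero element of $W$ given by Lemma \ref{lem support}. We obtain a cycle $z\in C_1(W)$ of some weight $l$ whose class $[z]$ in
$$M:=C_1(W)/\delta C_2(W)$$
is not torsion over $W$ and is killed by a power of $\fn$.

The ring $\Lambda:=P\otimes_FW$ is the Weyl algebra over $P$, so it is Noetherian. Since $\delta$ is $P$-linear and $E_1$ is finitely generated, $M$ is a finitely generated right $\Lambda$-module. The ideal $\fn\Lambda$ is generated by finitely many central elements. Its Rees ring is thus a quotient of a polynomial ring over $\Lambda$, and the Artin--Rees lemma holds for it. We apply the lemma to the submodule $[z]\Lambda$, which is killed by a power of $\fn$. This gives an $N$ with
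$$[z]\Lambda\cap\fn^NM=0.$$
Hence the image of $z$ in $M/\fn^NM$ is not torsion over $W$.

The $W$-module $M/\fn^NM$ is finitely generated, because $P/\fn^N$ is finite-dimensional over $F$. By Lemma \ref{lem functional} there is a $W$-linear map $\lambda:C_1(W)\to W$ with
$$\lambda\big(\delta C_2(W)\big)=0,\qquad a:=\lambda(z)\ne0.$$
We tensor $\lambda$ over $W$ with $F[T]$ and use \eqref{eq compare}. The result is an $F$-linear map
$$\bar\lambda:\Omega_{[1]}\to F[T]$$
that vanishes on $\delta\Omega_{[2]}$ and satisfies $\bar\lambda(z(u))=a(u)$ for all $u\in F[T]$.

For $u\in F[T]_{e+j-l}$, the element $z(u)$ is a $\delta$-cycle of index $1$ and weight $e+j$. Its degree is therefore $e+2j+1$. Since $\bar\lambda$ kills the boundaries, \eqref{eq model} shows that $\dim_F\HH^{(e+j)}_{e+2j+1}(A)$ is at least the rank of $a$ on $F[T]_{e+j-l}$. Lemma \ref{lem rank} gives the inequality. The degrees $e+2j$ are covered by Proposition \ref{prop first}.
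\end{proof}

\begin{remark}
The operator $a$ may vanish on $F[T]_i$ for finitely many $i$. This is why the proof says nothing about finitely many of the degrees $e+2j+1$. We know of no singular algebra over a field with $\HH_n(A)=0$ for some $n\geq 0$.
\end{remark}

\section{Smoothness criteria}

From now on $A$ is again an arbitrary commutative algebra essentially of finite type over the field $k$ of characteristic $0$.

\begin{theorem}\label{th main}
There is an integer $n_0$, depending on $A$, such that for every $n\ge n_0$ the support of $\HH_n(A)$ is the singular locus of $A$. In particular, the following are equivalent:
\begin{enumerate}
\item $A$ is smooth,
\item $\HH_n(A)=0$ for infinitely many $n\geq 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
At a regular prime $\fp$ we have $\HH_n(A)_\fp\cong(\Omega^n_{A|k})_\fp$. This vanishes once $n$ exceeds the number of generators of $\Omega^1_{A|k}$. So for large $n$ the support lies in the singular locus.

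The singular locus has finitely many generic points $\fp_1,\dots,\fp_m$, and Theorem \ref{th local} applies to each $A_{\fp_i}$. For large $n$ the support of $\HH_n(A)$ therefore contains all $\fp_i$. Since the support is closed, it contains the singular locus.
\end{proof}

\begin{remark}
It is essential that the base is a field, even in characteristic $0$. The Hochschild homology of $k[x]$ over $k[x^2]$ is computed by a complex of copies of $k[x]$ whose differentials are alternately $0$ and $2x$. It equals $k$ in odd degrees and vanishes in positive even degrees.
\end{remark}

For Gorenstein algebras, duality transfers the result to cohomology.

\begin{corollary}\label{cor gor}
If $A$ is Gorenstein and singular, then $\HH^n(A)\ne0$ for all sufficiently large $n$.
\end{corollary}
\begin{proof}
After localizing at a generic point of the singular locus, we are in the situation of Theorem \ref{th local}. Let $m=\dim A$. Since $A$ has injective dimension $m$, we have $\Ext^n_A(\tau_{\le e}\mathbb H(A),A)=0$ for $n>e+m$. The modules $\HH_i(A)$ with $i>e$ have finite length, so $\Ext^p_A(\HH_i(A),A)=0$ for $p\ne m$. It follows that
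$$\HH^n(A)\cong\Ext^m_A(\HH_{n-m}(A),A)\qquad\text{for }n\ge e+m+2.$$
The right-hand side is the Matlis dual of $\HH_{n-m}(A)$, which is non-zero for large $n$.
\end{proof}

Finally we turn to Bass' groups $NK_n(A)=K_n(A[t])/K_n(A)$. We write $\HH_n(A|\QQ)$ for Hochschild homology over $\QQ$, and use the following result of Corti\~nas, Haesemeyer, Walker and Weibel.

\begin{theorem}\label{th chww}
For every commutative $\QQ$-algebra $S$ and all $w<n$, the summand of weight $w+1$ of $NK_{n+1}(S)$ is isomorphic to $\HH^{(w)}_n(S|\QQ)\otimes_\QQ t\QQ[t]$.
\end{theorem}
\begin{proof}
See \cite[Theorem 0.1]{chww}.
\end{proof}

\begin{corollary}\label{cor nk}
If $A$ is singular, then $NK_n(A)\ne0$ for all sufficiently large $n$. Equivalently, $A$ is smooth if $K_n(A)\to K_n(A[t])$ is an isomorphism for infinitely many $n\ge0$.
\end{corollary}
\begin{proof}
There are a finitely generated subfield $k_0\subset k$ and a $k_0$-algebra $A_0$ of finite type such that $A$ is a localization of $A_0\otimes_{k_0}k$. Let $Z$ be a transcendence basis of $k$ over $k_0$. Then $A$ is a filtered colimit of \'etale algebras over $A_0\otimes_\QQ\QQ[Z]$. By the K\"unneth formula and \'etale base change \cite{wg}, the module
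$$\HH_n^{(w)}(A_0|\QQ)\otimes_{A_0}A$$
is a direct summand of $\HH^{(w)}_n(A|\QQ)$.

Let $\fp$ be a singular prime of $A$ and let $\fp_0$ be its contraction to $A_0$. The map $(A_0)_{\fp_0}\to A_\fp$ is faithfully flat with regular fibres, so $(A_0)_{\fp_0}$ is singular. This ring is essentially of finite type over $\QQ$. We apply Proposition \ref{prop first} and Theorem \ref{th local}, over $\QQ$, at a generic point of its singular locus. For every large $n$ they give a weight $w<n$ with $\HH^{(w)}_n(A_0|\QQ)_{\fp_0}\ne0$. By faithful flatness $\HH^{(w)}_n(A|\QQ)\ne0$, and Theorem \ref{th chww} gives $NK_{n+1}(A)\ne0$.
\end{proof}

\end{document}
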